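\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\fodiff}{\mathrm{Diff}_{<\infty}(\C^n,0)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{fpct}{Fixed Point Curve Theorem}
\newtheorem*{smt}{Stable Manifold Theorem}
\newtheorem*{maxp}{Maximum Principle}
\newtheorem*{sier}{Sierpi\'nski Theorem}
\theoremstyle{remark}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title[A short proof of the fixed point curve theorem]{A short proof of the fixed point curve theorem for finite orbits local diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class. Primary: 32H50, 37C25; Secondary: 37F75}

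\begin{document}

\begin{abstract}
Lisboa and Rib\'on proved that a germ of biholomorphism of $(\C^2,0)$ with finite orbits has an iterate that fixes pointwise an analytic curve through the origin, and Rib\'on extended the result to every dimension. We give a short proof, valid in every dimension. To each periodic point we attach an integer, determined by its period and its eigenvalues. The level sets of this integer are closed, so it is constant on continua by Sierpi\'nski's theorem. No semianalytic geometry, formal vector fields or pro-algebraic groups are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a biholomorphism $F:U\to V$ between open neighborhoods of $0\in\C^n$ that fixes $0$, and a set $A\subset U\cap V$. The \emph{orbit in $A$} of a point $p\in A$ is the set $O_{F,A}(p)$ formed by $p$ and the points reached from it by iterating $F$, or by iterating $F^{-1}$, without ever leaving $A$.

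\begin{defi}
A germ of biholomorphism $F$ of $(\C^n,0)$ has \emph{finite orbits} if, for some representative and some neighborhood $A$ of $0$, all the sets $O_{F,A}(p)$ with $p\in A$ are finite. The set of such germs is denoted by $\fodiff$.
\end{defi}

These germs occur as holonomy maps of holomorphic foliations with closed leaves. For $n=1$ they are exactly the germs of finite order, by a theorem of Mattei and Moussu \cite{MM}. The map $(x,y)\mapsto(x,x+y)$ shows that this fails for $n=2$. What survives is that the germ has finite order along a curve.

\begin{fpct}
Let $F\in\fodiff$, with $n\geq1$. Let $m$ be the least positive integer such that $\lambda^m=1$ for every root of unity $\lambda\in\spec(D_0F)$. Then $\Fix(F^m)$ contains a germ of complex analytic curve through the origin.
\end{fpct}

For $n=2$, and without the value of $m$, this is the main theorem of Lisboa and Rib\'on \cite{LR}. Rib\'on obtained it for all $n$, with a multiple of $m$ as exponent, within a more general result on groups of germs \cite[Theorems 3 and 4]{R1}. The contribution of this note is a shorter and more elementary proof. It also gives the following consequences, which for $n=2$ are contained in \cite[Theorems 3 and 4]{LR}. The first one is in \cite[Corollary 1]{R1} for all $n$.

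\begin{cor}\label{cor:root}
If $F\in\fodiff$, then some eigenvalue of $D_0F$ is a root of unity.
\end{cor}

\begin{cor}\label{cor:components}
Suppose that $F$ has finite orbits in an open set containing a closed ball $\overline B$ centered at $0$. Let $P$ be the union of the periodic orbits contained in $\overline B$. Then each connected component of $P$ is fixed pointwise by some iterate of $F$.
\end{cor}

The proof in \cite{LR} perturbs $F$ to attracting maps and obtains a continuum of periodic points as a Hausdorff limit. It then studies the connected components of the sets of points of a given period by semianalytic geometry, and groups them into equivalence classes. Each class is shown to stabilize by means of infinitesimal generators and a lemma on pairs of fixed curves in the plane. Sierpi\'nski's theorem concludes the argument. In \cite{R1}, the periods along germs of analytic sets are controlled through Zariski closures of groups of formal diffeomorphisms \cite[Section 2]{R1}. (Our comparison with \cite{R1} rests on its introduction and preparatory sections, not on the details of its later section on cyclic groups.)

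We keep three ideas from \cite{LR}: the use of a continuum, the constancy of the eigenvalues along sets of fixed points, and Sierpi\'nski's theorem. The simplifications are as follows.
\begin{enumerate}
\item The study of components and of their classes disappears. It is replaced by one integer valued function $\nu$ on the set of periodic points, whose level sets are closed (Proposition \ref{pro:closed}).
\item No formal object is used. Periods are controlled by applying the inverse function theorem to a sum of iterates (Lemma \ref{lem:average}).
\item The continuum comes from a decreasing sequence of domains, with no perturbation and no estimates (Lemma \ref{lem:continuum}).
\end{enumerate}

These ingredients have precedents. Lemma \ref{lem:continuum} is a version of a classical construction of Birkhoff \cite{Bi}; see also \cite{MM,PM}. The statement of Lemma \ref{lem:average} goes back to Shub and Sullivan \cite{SS}, and our proof of it borrows the averaging device of the Cartan--Bochner linearization \cite{Bo}. The function $\nu$ is a variant of the virtual periods of Chow, Mallet-Paret and Yorke \cite{CMY}, and it plays the part of the index of embeddability in \cite{R1}. The effect of constant eigenvalues on that index is studied in \cite[Section 2.5]{R2}.

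Section \ref{sec:first} fixes the notation and deals with the eigenvalues. The theorem and its corollaries are proved in Section \ref{sec:main}. We rely only on textbook results, which are stated where they are needed.

\section{Notations and first results}\label{sec:first}

\subsection{Periodic points}
From now on we fix a representative $F:U\to V$ and an open neighborhood $A\subset U\cap V$ of $0$ in which all orbits are finite. For $k\in\N=\{1,2,\dots\}$ put
\[
\Per_k=\{p\in A:\ F(p),\dots,F^{k-1}(p)\in A,\ F^k(p)=p\},
\qquad \Per=\bigcup_{k\in\N}\Per_k .
\]
Since $F$ is injective, a point whose forward iterates, or whose backward iterates, all stay in $A$ belongs to $\Per$.

Given $p\in\Per$ and $k\in\N$, there is a neighborhood $N$ of $p$ on which the maps $F^j$, $|j|\leq k$, are defined and take values in $A$. In $N$, the set $\Per_k$ is given by the holomorphic equation $F^k(q)=q$. Thus $\Per_k$ is closed in $\Per$, and it is an analytic set near each of its points. Moreover, $O_{F^k,N}(q)\subset O_{F,A}(q)$ for $q\in N$, so $F^k$ has finite orbits in $N$.

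\subsection{Eigenvalues}
We use the next two classical results in the following weak forms.

\begin{smt}[{see \cite[p.~26]{Ru}}]
Let $G$ be a biholomorphism defined near a fixed point $q$. If $D_qG$ has an eigenvalue of modulus less than $1$, then there is $z\neq q$ whose iterates $G^j(z)$, $j\geq0$, are all defined and converge to $q$.
\end{smt}

\begin{maxp}[{see \cite[Chapter III]{GR}}]
Let $f$ be holomorphic near a point $p$ of an analytic set $X$. If the restriction of $|f|$ to $X$ has a local maximum at $p$, then $f$ is constant on a neighborhood of $p$ in $X$.
\end{maxp}

In particular, a holomorphic function $f$ that is real on $X$ is locally constant on $X$, as one sees by considering $e^{if}$. The next lemma extends to all dimensions the argument with the trace and the determinant in \cite[Lemma 4.5]{LR}.

\begin{lemma}\label{lem:spectrum}
The map $q\mapsto\spec(D_qF^k)$ is locally constant on $\Per_k$.
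\end{lemma}

\begin{proof}
Let $q\in\Per_k$. If $D_qF^k$ had an eigenvalue off the unit circle, then $F^k$ or $F^{-k}$ would have an orbit converging to $q$ and, by injectivity, never equal to $q$. This is impossible, because $F^k$ has finite orbits near $q$. Hence the eigenvalues of $(D_qF^k)^{-1}$ are the complex conjugates of those of $D_qF^k$.

Let $c(q)$ be a coefficient of the characteristic polynomial of $D_qF^k$, and let $c^*(q)$ be the corresponding coefficient for $(D_qF^k)^{-1}$. Both functions are holomorphic in a neighborhood of $\Per_k$, and $c^*=\overline c$ on $\Per_k$. So $c+c^*$ and $i(c-c^*)$ are real on $\Per_k$, and therefore locally constant there. The same then holds for $c$.
\end{proof}

\section{Fixed Point Curve Theorem}\label{sec:main}

We first find a continuum of periodic points through the origin. We then show that every continuum of periodic points is fixed by a single iterate of $F$.

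\subsection{Continua}
By a \emph{continuum} we mean a non-empty compact connected subset of $\C^n$. The intersection of a decreasing sequence of continua is a continuum \cite[Section 6.1]{En}.

\begin{sier}[{\cite[Theorem 6.1.27]{En}}]
No continuum can be partitioned into countably many closed sets, two or more of which are non-empty.
\end{sier}

\begin{lemma}\label{lem:continuum}
There is a continuum $K\subset\Per$ such that $0\in K$ and $K\neq\{0\}$.
\end{lemma}

\begin{proof}
Take an open ball $B$ centered at $0$ with $\overline B\subset A$. It suffices to find a continuum $K\subset\overline B$, with $0\in K\neq\{0\}$, that is mapped into itself by $F$ or by $F^{-1}$.

Put $W_0=B$, and let $W_{j+1}$ be the connected component of $0$ in the open set $B\cap F^{-1}(W_j)$. We have $F(W_{j+1})\subset W_j$ and, by induction, $W_{j+1}\subset W_j$.

If every $\overline{W_j}$ meets $\partial B$, then the continuum $K=\bigcap_j\overline{W_j}$ contains $0$, meets $\partial B$ and satisfies $F(K)\subset K$.

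Otherwise $\overline{W_j}\subset B$ for some $j$. The component $W_{j+1}$ is open and closed in $B\cap F^{-1}(W_j)$, and its closure lies in $B$. So it is open and closed in the connected set $F^{-1}(W_j)$. Hence $F^{-1}(W_j)=W_{j+1}\subset W_j$, and we take $K=\overline{W_j}$.
\end{proof}

\subsection{Good periods}

\begin{defi}
We call $k\in\N$ a \emph{good period} of $p$ if $p\in\Per_k$ and $\spec(D_pF^k)$ contains no root of unity other than $1$. The least good period of $p\in\Per$ is denoted by $\nu(p)$.
\end{defi}

Good periods exist. Indeed, if $p\in\Per_k$ and $l$ is a common multiple of the orders of the roots of unity in $\spec(D_pF^k)$, then $kl$ is a good period of $p$. Note that $\nu(0)$ is the integer $m$ in the statement of the theorem.

\begin{lemma}\label{lem:average}
If $d$ is a good period of $p$ and $l\in\N$, then $\Per_{dl}$ and $\Per_d$ coincide in a neighborhood of $p$.
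\end{lemma}

\begin{proof}
Put $G=F^d$ and, near $p$, consider the $\C^n$-valued map
\[
H=\id+G+\dots+G^{l-1},\qquad\text{which satisfies}\qquad H\circ G-H=G^l-\id .
\]
The eigenvalues of $D_pH$ are the numbers $1+\lambda+\dots+\lambda^{l-1}$ with $\lambda\in\spec(D_pG)$. None of them is zero, because $d$ is good. So $H$ is injective in a neighborhood of $p$. For $q$ close to $p$, both $q$ and $G(q)$ lie in that neighborhood, and therefore
\[
G^l(q)=q\iff H(G(q))=H(q)\iff G(q)=q. \qedhere
\]
\end{proof}

\begin{pro}\label{pro:closed}
The level sets of $\nu$ are closed in $\Per$. Consequently, $\nu$ is constant on every continuum contained in $\Per$.
\end{pro}

\begin{proof}
Let $p_j\to p\in\Per$ with $\nu(p_j)=k$ for all $j$, and put $d=\nu(p)$. We have $p\in\Per_k$, and $k$ is a good period of $p$ by Lemma \ref{lem:spectrum}. Thus $d\leq k$.

On the other hand, $p_j\in\Per_k\subset\Per_{dk}$, so Lemma \ref{lem:average} gives $p_j\in\Per_d$ for large $j$. By Lemma \ref{lem:spectrum} again, $d$ is a good period of $p_j$ for large $j$. Thus $k\leq d$, and $\nu(p)=k$.

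The level sets of $\nu$ therefore partition any continuum in $\Per$ into countably many closed sets. By the Sierpi\'nski Theorem, only one of them is non-empty.
\end{proof}

\subsection{Proof of the theorem and its consequences}

\begin{proof}[Proof of the Fixed Point Curve Theorem]
Let $K$ be the continuum of Lemma \ref{lem:continuum}. By Proposition \ref{pro:closed}, $\nu$ is equal to $\nu(0)=m$ on $K$, so $K\subset\Fix(F^m)$. Since $K$ is connected and $0\in K\neq\{0\}$, the origin is not isolated in $K$. Hence the analytic germ $\Fix(F^m)$ has positive dimension at $0$. If this dimension is greater than $1$, cutting it with generic hyperplanes through $0$ produces a germ of curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:root}]
By the theorem, $F^m-\id$ is not injective in any neighborhood of $0$. So its differential at $0$ is singular, that is, $\lambda^m=1$ for some $\lambda\in\spec(D_0F)$.
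\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:components}]
As orbits are finite, $P$ is the set of points whose forward iterates all stay in $\overline B$, and this set is compact. So each component of $P$ is a continuum contained in $\Per$, and Proposition \ref{pro:closed} applies.
\end{proof}

\begin{rem}
In Proposition \ref{pro:closed} it is not enough to know that the points of the continuum are periodic. For the map $(x,y)\mapsto(e^yx,y)$ of \cite[Example 1]{LR}, the set
\[
\{(0,it):0\leq t\leq1\}\ \cup\ \bigcup_{k\geq7}\{(x,2\pi i/k):|x|\leq1/k\}
\]
is a continuum of periodic points with unbounded periods. Here the eigenvalue $e^y$ varies along the fixed curve $x=0$, which is what Lemma \ref{lem:spectrum} rules out when orbits are finite.
\end{rem}

\begin{thebibliography}{CMY83}

\bibitem[Bir20]{Bi}
G.~D. Birkhoff, \emph{Surface transformations and their dynamical applications}, Acta Math. 43 (1920), 1--119.

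\bibitem[Boc45]{Bo}
S.~Bochner, \emph{Compact groups of differentiable transformations}, Ann. of Math. (2) 46 (1945), 372--381.

\bibitem[CMY83]{CMY}
S.-N. Chow, J.~Mallet-Paret and J.~A. Yorke, \emph{A periodic orbit index which is a bifurcation invariant}, in Geometric Dynamics (Rio de Janeiro, 1981), Lecture Notes in Math. 1007, Springer, 1983, 109--131.

\bibitem[Eng89]{En}
R.~Engelking, \emph{General Topology}, second edition, Heldermann, Berlin, 1989.

\bibitem[GR65]{GR}
R.~C. Gunning and H.~Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem[LR21]{LR}
L.~Lisboa and J.~Rib\'on, \emph{A fixed point curve theorem for finite orbits local diffeomorphisms}, arXiv:2103.07926 (2021). Our references follow the numbering of the preprint.

\bibitem[MM80]{MM}
J.-F. Mattei and R.~Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980), 469--523.

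\bibitem[PM97]{PM}
R.~P\'erez-Marco, \emph{Fixed points and circle maps}, Acta Math. 179 (1997), 243--294.

\bibitem[Rib26a]{R1}
J.~Rib\'on, \emph{Stability of closed leaves holomorphic foliations via torsion behavior of groups of germs}, arXiv:2609.16234 (2026).

\bibitem[Rib26b]{R2}
J.~Rib\'on, \emph{Global stability of compact leaves of holomorphic foliations}, arXiv:2612.12205 (2026).

\bibitem[Rue89]{Ru}
D.~Ruelle, \emph{Elements of Differentiable Dynamics and Bifurcation Theory}, Academic Press, 1989.

\bibitem[SS74]{SS}
M.~Shub and D.~Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology 13 (1974), 189--191.

\end{thebibliography}

\end{document}
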